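# Magnetic Degeneracy and Phase Coexistence in a 2D $t$-$J$ Model at Nonzero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

I prove that an antiferromagnetic and a ferromagnetic phase are exactly degenerate near half-filling in the square lattice $t$-$J$ model with weak nearest neighbor exchange and hopping of large finite range. The degeneracy is a first order transition, and it persists at $T>0$ with full SU(2) symmetry. Each ergodic equilibrium state at the transition is either an almost undoped antiferromagnet or a locally ferromagnetic metal whose holes are distributed as spinless fermions. There is no homogeneous frustrated state at the dopings in between.

The 2D $t$-$J$ model is the standard minimal description of a doped copper oxide plane. Its exchange term favors antiferromagnetic (AF) correlations, while the motion of holes favors ferromagnetic (FM) correlations[1]. On the basis of high temperature series, Putikka[2] proposed that the two tendencies become exactly degenerate near half-filling. The Mermin–Wagner theorem would prevent either from prevailing at $T>0$. The result would be a frustrated, spin-charge separated state whose charge correlations have the spinless fermion wavevector $2k_F^{SF}$.

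The competing picture is separation into an undoped AF region and a doped FM region[3]. It is supported by semiclassical and small cluster calculations[4], while series extrapolations find phase separation only for $J/t\gtrsim1.2$[5]. Tensor network calculations at intermediate $J/t$ find nearly degenerate stripe and $d$-wave states[6]. The closest rigorous results I can cite concern segregation in the Falicov–Kimball and asymmetric Hubbard models[7], which lack SU(2) symmetry, and they do not establish a transition at $T>0$. First order transitions in rotation invariant 2D spin models have been proved by reflection positivity[8], which is not available at the dopings considered here. I know of no published proof of AF–FM coexistence at $T>0$ in a $t$-$J$ model in zero field.

I consider spin-1/2 electrons on $\mathbb Z^2$ without double occupancy,

$$H=-\sum_{x,y,\sigma}t_{xy}\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+J\sum_{\langle xy\rangle}\left(\vec S_x\cdot\vec S_y-\tfrac14n_xn_y\right)+(1-\mu)\sum_x(1-n_x).\tag{1}$$

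The exchange connects nearest neighbors. The hopping is $t_{xy}=2R^{-2}D((x-y)/R)$ between opposite sublattices and zero otherwise, with $R$ an integer. Here $D$ is smooth, radial, positive on the open unit disc and zero elsewhere, with $\int D=1$ and $\hat D\ge0$. The self-convolution of a radial bump is an example. For $R=2$, Eq. (1) is the usual $t$-$J$ model.

Let $-BJ$ be the ground state energy per site of the exchange term at half-filling. The Néel state shows that $B\ge1$. Define

$$j=BJR^2,\qquad \varepsilon(p)=1-\hat D(p),\qquad e(\mu)=\int(\mu-\varepsilon(p))_+\frac{d^2p}{(2\pi)^2}.$$

Let $\mu_j$ solve $e(\mu_j)=j$, and put $\nu_j=e'(\mu_j)$. An *equilibrium state* is a periodic state that minimizes the free energy density. The doping is $\delta=1-n$.

**Theorem.** *For every sufficiently small $j>0$ and every $\eta>0$ there are $R_0$ and $\tau_0>0$ with the following property. If $R\ge R_0$ and $0\le T\le\tau_0J$, there is a $\mu_c$ with $|\mu_c-\mu_j|<\eta$ at which every translation invariant ergodic equilibrium state is of one of two types, and both types occur.*

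*(AF) $R^2\delta<\eta$, and the bond average of $\langle\vec S_x\cdot\vec S_y\rangle$ is within $\eta$ of its Heisenberg ground state value $\frac14-\frac B2$.*

*(FM) $|R^2\delta-\nu_j|<\eta$, and $\langle\vec S_x\cdot\vec S_y\rangle>\frac14-\eta$ for $0<|x-y|\le R/\eta$. In a square of side $R/\eta$, the distribution of hole positions is within $\eta$, in total variation, of that of the spinless Fermi sea at $\mu_j$.*

The doping therefore jumps at $\mu_c$. For $\eta\le R^2\delta\le\nu_j-\eta$, every translation invariant minimizer of the free energy at fixed $\delta$ is an equilibrium state at $\mu_c$, and hence a mixture of the two types. The theorem needs large $R$. It does not settle the case $R=2$, and in particular not the parameters $J/t\sim1/3$, $n\approx0.8$ of Ref. 2.

The proof is a Peierls argument in which the bulk free energies are never computed. Interfaces are removed by gluing the regions they separate into reference states. Lemma 1 follows the eigenvalue bounds of Berezin and Li–Yau[9], with a boundary term as in Ref. 7 and quadratic estimates of the kind used in Ref. 10. The use of a large finite range, and of thick contours, follows Ref. 11. I also use IMS localization and the doubling of Fock space[12], and a sampling measurement of the kind used in de Finetti theorems[13].

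I first fix notation. Lengths are measured in units of $R$. A *box* has $R\times R$ sites, a *tile* has $\ell\times\ell$ boxes, and a *block* has $L\times L$ boxes, on nested grids. Squares *touch* if they share an edge or a corner. With $j$ fixed, I will choose $\kappa$ small, then $\ell$ a large even perfect square, then $L$ a large multiple of $4\ell$. Put $\alpha=\ell^{-4}$.

Unsubscripted constants $c,C$ depend only on $D$ and $j$. The symbol $o(1)$ denotes a quantity that vanishes as $R\to\infty$, $T/J\to0$ and $\mu\to\mu_j$ with these parameters fixed. For a random quantity it refers to the mean absolute value. All states are even under fermion parity. Their entropy is strongly subadditive, and the mean entropy is affine and upper semicontinuous[14]. The entropy per box is at most $R^2\ln3$, so $T$ times it is $o(1)$.

The operator $a_{x\sigma}=(-1)^{x_1+x_2}\tilde c^\dagger_{x\sigma}$ fills a hole, and the hopping is $-\sum t_{xy}a^\dagger_{x\sigma}a_{y\sigma}$. Since

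$$\{a_{x\sigma},a^\dagger_{y\sigma'}\}=\delta_{xy}\left(|\sigma\rangle\langle\sigma'|+\delta_{\sigma\sigma'}|0\rangle\langle0|\right),\tag{2}$$

we have $\|\sum u_{x\sigma}a_{x\sigma}\|\le\|u\|_2$. A hopping operator therefore has norm at most twice the trace norm of its kernel.

Let $h_{ii'}$ collect the hopping and exchange between boxes $i$ and $i'$, which must touch or coincide. Expanding $D$ in a Fourier series gives $\|h_{ii'}\|\le C$. For $i\ne i'$ the exchange part is $o(1)$. Let $N_i$ count the holes in box $i$. For a weight $0\le\chi_i\le1$ define

$$H[\chi]=\sum_{\{i,i'\}}\chi_i\chi_{i'}h_{ii'}+\sum_i\chi_i^2\big((1-\mu)N_i+j\big),\qquad \mathcal D(\chi)=\sum_{i,i'\text{ touching}}(\chi_i-\chi_{i'})^2 .$$

The constant $j$ is included in $H$ from now on. Write $E(\omega)$, $F(\omega)$ and $N(\omega)$ for the energy, free energy and hole number per box. For $\sum_k\chi_k^2=1$, and for a box-periodic state $\omega$, respectively,

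$$H-\sum_kH[\chi_k]=\frac12\sum_{k,\{i,i'\}}(\chi_{k,i}-\chi_{k,i'})^2h_{ii'},\tag{3}$$

$$\omega(H[\chi])=E(\omega)\sum_i\chi_i^2-\frac12\sum_{\{i,i'\}}(\chi_i-\chi_{i'})^2\omega(h_{ii'}).\tag{4}$$

The basic energy estimate is a one-body inequality on $L^2(\mathbb R^2;\mathbb C^2)$. Put $v=1/320$ and $e=e(\mu)$.

**Lemma 1.** *Let $\mu>0$ be small. Let $\rho(x)\ge0$ be a $2\times2$ matrix of trace one, let $V(x)\ge0$ be bounded, and suppose that $\theta=1[V<v]$ has bounded support. If $\Gamma$ is trace class with density $\Gamma(x)$ and $0\le\Gamma\le\rho$, then*

$$\operatorname{Tr}\Gamma(\varepsilon-\mu+V)\ge-e\int\theta+20e\int\theta V+c_\mu\iint_{|x-y|\le3}\|\theta\rho(x)-\theta\rho(y)\|^2+c_\mu\int(\Gamma(x)-C\theta)_+ .$$

*Proof.* Write $\varepsilon-\mu=\phi+\psi$ with $\phi=\min(\varepsilon-\mu,\mu)$, and let $\phi_\pm$ be the positive and negative parts of $\phi$. Put $Q=1[\varepsilon<\mu]$, $G=\theta\rho$ and $\Gamma_1=\theta\Gamma\theta\le G$. Define

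$$\mathcal S=\operatorname{Tr}\phi_+\Gamma_1+\operatorname{Tr}\phi_-(G-\Gamma_1)=\operatorname{Tr}\phi\Gamma_1+e\int\theta .$$

Both $\Gamma_1$ and $G-\Gamma_1$ lie between 0 and 1, so

$$\mathcal S\ge\|Q\Gamma_1\phi_+^{1/2}\|_2^2+\|\phi_-^{1/2}(G-\Gamma_1)(1-Q)\|_2^2 .$$

The $(p,p')$ matrix elements of $\Gamma_1$ and $G-\Gamma_1$ add up to $\hat G(p-p')$. Hence

$$\mathcal S\ge c\int\|\hat G(q)\|^2\int\min\{\phi_-(p),\phi_+(p+q)\}\,dp\,dq\ge c\mu\int\|\hat G(q)\|^2\min(q^2,\mu)\,dq.\tag{5}$$

For the last step, note that the Fermi sea is a disc of radius $k\asymp\sqrt\mu$, and put $d=\min(|q|,k)$. Restrict $p$ to angles within $\pi/6$ of $q$ and to $k-d/3<|p|<k-d/4$. This set has area at least $ckd$, and on it both entries of the minimum are at least $ckd$. The constants here and in the next two estimates are independent of $\mu$.

Since $\int|\phi(p+q)-\phi(p)|^2dp\le C\mu^2\min(q^2,\mu)$ and $\operatorname{tr}G=\theta$, Eq. (5) gives

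$$\|(1-\theta)\phi\theta\|_2^2\le\|[\phi,\theta]\|_2^2\le C\mu\mathcal S.$$

Put $Z=\operatorname{Tr}\Gamma(1-\theta)\le v^{-1}\operatorname{Tr}\Gamma V$. For small $\mu$,

$$\operatorname{Tr}\Gamma\phi\ge\operatorname{Tr}\Gamma_1\phi-2(C\mu\mathcal SZ)^{1/2}-\mu Z\ge-e\int\theta+\tfrac34\mathcal S-\tfrac14\operatorname{Tr}\Gamma V .$$

Next put $u=\theta V/v\le1$. Splitting $G=(G-\Gamma_1)+\Gamma_1$ and applying the Schwarz inequality to each part,

$$e\int u=\operatorname{Tr}\phi_-^{1/2}uG\phi_-^{1/2}\le\Big(2e\int u\Big)^{1/2}\Big(\mathcal S^{1/2}+(\mu\operatorname{Tr}u\Gamma_1)^{1/2}\Big).$$

Thus $20e\int\theta V\le80(v\mathcal S+\mu\operatorname{Tr}\Gamma V)\le\frac14(\mathcal S+\operatorname{Tr}\Gamma V)$.

There remains $\frac12\mathcal S+\frac12\operatorname{Tr}\Gamma V+\operatorname{Tr}\Gamma\psi$. By Eq. (5), $\mathcal S$ controls the double integral. Finally, split $\Gamma^{1/2}$ at $\varepsilon=3\mu$. The low momentum part has bounded density, and the high momentum part has total mass at most $\mu^{-1}\operatorname{Tr}\Gamma\psi$. Together with the bound on $Z$, this controls the last integral. ∎

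Fix $j$ so small that Lemma 1 holds near $\mu_j$. To apply it to quantum spins, divide each box into $n_0^2$ nearly equal rectangular *cells*. To *sample* a box, choose at random three disjoint sets of $r$ sites in each cell, and measure one component of the spin on each set. Let $r\to\infty$ slowly with $R$, and $n_0\to\infty$ slowly with $r$. Write $\langle\cdot\rangle'$ for the conditional state and $\mathbb E$ for the average over sets and outcomes. For a union $U$ of cells, let $\hat m_U$ be the average of $2\vec S_x$ over $U$, and put $m_U=\langle\hat m_U\rangle'$ and $|\hat m_U|=(\hat m_U^2)^{1/2}$.

Sampling preserves the distribution of holes. Deleting the sampled sites changes $h_{ii'}$ and $\hat m_U$ by $o(1)$ in norm, and the operators that remain commute with the measurement. So sampling changes the expectations of $h_{ii'}$, and of continuous functions of the $|\hat m_U|$ below, by $o(1)$. The empirical means estimate $\hat m_U$ with mean square error $O(1/r)+o(1)$. Since $\langle|\hat m_U|\rangle'\ge|m_U|$, it follows that

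$$\big\langle(|\hat m_U|-|m_U|)^2\big\rangle'\le\big\langle(\hat m_U-m_U)^2\big\rangle'=o(1).\tag{6}$$

Let $m(x)=m_K$ on the cell $K$, and put $V=(1-|m|)/4$ and $\theta=1[V<v]$. The *penalty* of a union of boxes is

$$\mathcal P(U)=\iint_{\substack{x,y\in U\\|x-y|\le3}}\big(|\theta(x)-\theta(y)|+|\theta m(x)-\theta m(y)|^2\big)+\int_U\theta V+\sum_{K\subset U}\Big(\langle N_K\rangle'-C\int_K\theta\Big)_+ .$$

**Lemma 2.** *Let $\Omega$ and $P$ be disjoint finite unions of boxes. Let $\chi=1$ on $\Omega$ and $\chi=0$ outside $\Omega\cup P$, with values in a finite set independent of $R$. Sample the support of $\chi$, and put $\bar\chi=(1-\chi^2)^{1/2}1_P$. For $\mu$ in a fixed neighborhood of $\mu_j$, with $o(1)$ referring only to $R\to\infty$,*

$$\langle H[\chi]\rangle'\ge(j-e)\Big(\int_\Omega\theta+\int_P\chi^2\Big)+c\mathcal P(\Omega)-C\int_P\chi^2V-C\mathcal D(\bar\chi)-o(1)|\operatorname{supp}\chi| .$$

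*Proof.* The hopping kernel is the difference of $R^{-2}D((x-y)/R)$ and its conjugate by $(-1)^{x_1+x_2}$. Both are positive operators, so the second may be dropped in a lower bound. Replacing the first by its cell averages costs $C/n_0$ per box in trace norm.

For a cell with $M$ sites put $a_{K\sigma}=M^{-1/2}\sum_{x\in K}a_{x\sigma}$. Regard $\Gamma=\langle a^\dagger_{K\sigma}a_{K'\sigma'}\rangle'$ as an operator on the functions in $L^2(\mathbb R^2;\mathbb C^2)$ that are constant on cells, extended by zero. The hopping energy is then at least $-\operatorname{Tr}\chi\Gamma\chi\hat D$, up to $o(1)$ per box.

By Eq. (2), $\Gamma\le\frac12(1+h+m\cdot\vec\tau)$, where $h=\langle N_K\rangle'/M$ and $\vec\tau$ are the Pauli matrices. Conjugating by $(1+h)^{-1/2}$ gives $\Gamma\le\rho$ with $\operatorname{tr}\rho=1$. This produces errors $o(1)\langle N_i\rangle'$. All errors of this form are absorbed by running the argument at a chemical potential larger by $o(1)$.

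Next,

$$\sum_\sigma a^\dagger_{K\sigma}a_{K\sigma}\le\tfrac12\min(N_K,2)(1+|\hat m_K|)+CN_K/M.\tag{7}$$

For $N_K\ge2$ the left side is at most $\sum_\sigma\{a_{K\sigma},a^\dagger_{K\sigma}\}=1+N_K/M$. For $N_K=1$ and total spin $S$, the $a_{K\sigma}$ map to states with no hole and spin $S'\le S+\frac12$. On these, the operator matrix $a_{K\sigma}a^\dagger_{K\sigma'}$ has norm at most $\frac12+(S'+1)/M$. This proves Eq. (7).

Put $\Gamma_K=\int_K\Gamma(x)$ and $X_K=\langle N_K\rangle'-(1+2V)\Gamma_K$. By Eqs. (6) and (7), the negative parts of the $X_K$ sum to $o(1)(1+\langle N_i\rangle')$ in each box. Also

$$(1-\mu)\langle N_K\rangle'\ge(1-\mu+V)\Gamma_K+(1-\mu)X_K .$$

Each exchange bond is $-J$ times a singlet projector. The exchange energy of a cell is at least $-BJM$, because holes and open boundaries only remove negative terms. It is also at least $-4J$ times the number of spins opposite to $m$. Bonds between cells contribute $o(1)$. So the exchange energy per unit area is at least $-\min(j,8jV)$.

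Now apply Lemma 1 to

$$\chi\Gamma\chi+\bar\chi Q\bar\chi\otimes|{\uparrow}\rangle\langle{\uparrow}|\ \le\ \chi^2\rho+(1-\chi^2)|{\uparrow}\rangle\langle{\uparrow}|,$$

with potential $V$ on $\Omega$, zero on $P$, and $1/4$ elsewhere. The added part has energy

$$-e\int\bar\chi^2+\frac12\iint D(x-y)Q(x-y)\big(\bar\chi(x)-\bar\chi(y)\big)^2\le-e\int\bar\chi^2+C\mathcal D(\bar\chi).$$

Subtract this and add the exchange bound, using $20e-8j\ge c$. The last term of $\mathcal P$ follows from $\langle N_K\rangle'\le X_K+\frac32\Gamma_K$. ∎

The phases are distinguished by commuting observables. Let $f$ vanish below $1-2\alpha$, equal 1 above $1-\alpha$, and be linear in between. For a box or tile $U$ put

$$f_U^+=f(|\hat m_U|),\qquad f_U^-=(1-f_U^+)\,1[N_U=0].$$

With $\theta_U$ the mean of $\theta$ over $U$,

$$\big\langle|f_U^+-\theta_U|+(1-f_U^+-f_U^-)\big\rangle'\le C_\ell\,\mathcal P(U)+o(1).\tag{8}$$

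Indeed, the Poincaré inequality bounds the variances of $\theta$ and $\theta m$ over $U$ by $C_\ell\mathcal P$. If $\theta_U\ge\frac12$, then $1-\theta_U$ and $1-|m_U|$ are at most $C_\ell\mathcal P$. If $\theta_U<\frac12$, then $\theta_U$ and $\langle N_U\rangle'$ are at most $C_\ell\mathcal P$. In that case $|m_U|\le1-4v+\theta_U$, so $f(|m_U|)\le\theta_U/(2v)$. Now use Eq. (6).

For a set $A$ of blocks, let $A^*$ be $A$ together with the blocks touching it. Let $y_b^\pm$ be the mean of $f_U^\pm$ over the tiles of $b^*$, and put

$$\beta_b=\min\{1,\ (1-y_b^+)/\kappa,\ (1-y_b^-)/\kappa\}.$$

For large $L$,

$$L\sqrt\kappa\,\langle\beta_b\rangle'\le C\big(\mathcal P(b^*)+1\big)+o(1).\tag{9}$$

To see this, let $\bar\theta$ be the mean of $\theta$ over $b^*$. The differences $|\theta_i-\theta_{i'}|$ between touching boxes sum to at most $C\mathcal P$, and so do the numbers $\theta_i(1-\theta_i)$. The discrete 2D Sobolev inequality gives $\sum_i(\theta_i-\bar\theta)^2\le C\mathcal P^2$. Hence $L^2\bar\theta(1-\bar\theta)\le C(\mathcal P^2+\mathcal P)$. Moreover,

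$$\beta_b\le\kappa^{-1/2}\min(\bar\theta,1-\bar\theta)^{1/2}+\kappa^{-1}\big(|y_b^+-\bar\theta|+1-y_b^+-y_b^-\big).$$

By Eq. (8), the last bracket has expectation at most $C_\ell\mathcal P/L^2+o(1)$. This proves Eq. (9).

Let $z(\omega)$ be the mean of $\omega(f_i^+)$ over boxes. Apply Lemma 2 to a large square, with $P$ empty. Every block-periodic state then has $E(\omega)\ge-o(1)$. If $E(\omega)\le o(1)$, its penalty per box is $o(1)$. In that case Eq. (8) and the Poincaré inequality on $b^*$ give, for boxes $i\subset b$,

$$\omega\big(\beta_b+\min(y_b^+,1-y_b^+)+(1-y_b^+-y_b^-)+|f_i^+-y_b^+|\big)=o(1).\tag{10}$$

For the same state, Lemma 2 at $\mu_j\pm w$ gives $\pm wN(\omega)\le(e(\mu_j\pm w)-j)z(\omega)+o(1)$. Letting $w\to0$ slowly,

$$N(\omega)=\nu_jz(\omega)+o(1).\tag{11}$$

I now choose the reference states. Let $g(z)$ be the minimum of $F$ over box-periodic states with $z(\omega)=z$. It is convex. The Heisenberg ground state and the polarized Fermi sea both have $E=o(1)$. By Eq. (11) they have $z=o(1)$ and $z=1-o(1)$. So $g=o(1)$ on $[\alpha/2,1-\alpha/2]$.

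Put $z_-=\alpha$ and $z_+=1-\alpha$. By Eq. (11), raising $\mu$ from $\mu_j$ by $w=o(1)$ changes $g(z_\pm)$ by $-w(\nu_jz_\pm+o(1))$. By continuity there is a $\mu_c=\mu_j+o(1)$ at which

$$g(z_+)=g(z_-)=:g_0 .$$

Fix $\mu=\mu_c$. Let $\omega_\pm$ be minimizers at $z_\pm$, and let $\Delta_+\ge0\ge\Delta_-$ be slopes of supporting lines of $g$ there. Both slopes are $o(1)$. The main task is to show that they vanish.

Let $\Lambda$ be a large square of blocks containing $|\Lambda|$ boxes. I omit terms of the order of its perimeter, since $\Lambda\to\mathbb Z^2$ is taken first. Any state $\omega$ on $\Lambda$ can be repeated periodically and averaged over box translations. Its free energy therefore satisfies

$$F_\Lambda(\omega)\ge g_0|\Lambda|+\Delta_\pm\sum_{i\in\Lambda}\big(\omega(f_i^+)-z_\pm\big).\tag{12}$$

A *contour* $\gamma=(A,\lambda)$ consists of a set $A$ of blocks that contains the outermost ring of $\Lambda$, and signs $\lambda(b)$ on $\Lambda\setminus A^*$ that agree on touching blocks. On the outermost ring set $\beta_b=0$ in the formula below. Let $\partial A=A^{**}\setminus A^*$, and let $B_\pm$ be the union of the blocks of sign $\pm$ outside $A^{**}$. Define

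$$W_\gamma=L\sum_{b\in A}\big(c_1\sqrt\kappa\,\beta_b-C_2\ell^{-1/2}\big)-C_2L\sum_{b\in\partial A}\big(1-y_b^{\lambda(b)}\big)+\sum_\pm\Delta_\pm\sum_{i\in B_\pm}(f_i^+-z_\pm).$$

**Lemma 3.** *There are $c_1,C_2>0$, depending only on $D$ and $j$, such that every contour and every state on $\Lambda$ satisfy*

$$F_\Lambda(\omega)-g_0|\Lambda|\ge\omega(W_\gamma)+L\ell^{-1/2}|A| .$$

*Proof.* I construct two trial states $\tilde\omega_\pm$ by channels that act on $\omega\otimes\omega_\pm$ only within $A^{**}$. First sample $A^{**}$ in each copy. Then enlarge $A^*$ by a distance $(k+\frac12)\ell$ in the maximum norm, with $k$ uniformly random in $\{0,\dots,L/(4\ell)-1\}$. The boundary of the enlarged set is the *cut*. The rest of $\Lambda$ splits according to $\lambda$ into regions $\Lambda_\pm$ that do not touch.

The cut meets $O(|A|L/\ell)$ tiles. In all but $O(|A|)$ of them it is a single straight midline. Each tile of $\partial A$ is met with probability at most $4\ell/L$.

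The state $\tilde\omega_-$ keeps the sites of $\omega$ in $\Lambda_-$ and those of $\omega_-$ elsewhere. Put $\chi_-=1_{\Lambda_-}$. Hopping within a tile vanishes when the tile has no holes. So in a straight tile $U$, the terms crossing this cut have expectation at most $C(1+\ell\langle1-f_U^-\rangle')$ in absolute value. For $\omega_-$ this averages to at most $C$, by Eq. (10).

A sharp cut in the metal costs $O(\ell)$ per tile, which is too much. Call a straight tile on the boundary of $\Lambda_+$ *clean* if $|m_U|\ge1-2\alpha$ in the copy $\omega$. By Eq. (6), it fails to be clean with probability at most $\omega(1-f_U^+)+o(1)$.

In a clean tile, let the *strip* consist of the boxes within $\sqrt\ell$ of the cut and at least $3\sqrt\ell$ from the sides of the tile. Let $\chi_+$ be the cosine of an angle that increases linearly across the strip, from $0$ on the side of $\Lambda_+$ to $\pi/2$. Outside the strips put $\chi_+=1_{\Lambda_+}$. Let $\chi_\pm'=(1-\chi_\pm^2)^{1/2}$ on $\Lambda$. A clean tile contributes $O(\sqrt\ell)$ to $\mathcal D(\chi_+)$ and $\mathcal D(\chi_+')$. Three operations are performed in each clean tile.

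(i) In each copy, turn that copy's $m_U$ to the up direction on the strip. Choose $\zeta=1$ on the strip, falling linearly to zero within a distance $\sqrt\ell$. Rotate box $i$ by the angle $\Theta\zeta_i$ about the appropriate axis. If $\vartheta\in[0,\pi]$ is the required angle, choose $\Theta$ randomly from $\{\vartheta,\vartheta-4\pi\}$ with mean zero. Each $h_{ii'}$ depends only on the relative rotation, and the term linear in $\Theta$ averages out. The mean energy cost is thus at most $C\mathcal D(\zeta)\le C\sqrt\ell$.

(ii) Convert every down spin in the strip to an up spin, in both copies. The Kraus operators are $|0\rangle\langle0|+|{\uparrow}\rangle\langle{\uparrow}|$ and $|{\uparrow}\rangle\langle{\downarrow}|$. This preserves $a_{x\uparrow}$ and the hole number, and sends $a_{x\downarrow}$ to zero. By Eq. (2), the hopping and exchange lost at box $i$ are at most $C\langle1-\hat m_i^z\rangle^{1/2}+o(1)$. Over the strip, $\sum_i\langle1-\hat m_i^z\rangle\le\ell^2(1-|m_U|)$. This is at most $2\alpha\ell^2$ for $\omega$. For $\omega_+$ its mean is at most $3\alpha\ell^2+o(1)$, by Eq. (10). The cost is at most $C\ell^{7/4}\alpha^{1/2}+o(1)\le C$.

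(iii) Each strip site now carries one canonical fermion mode in each copy. Rotate these two modes into each other, and keep $\chi_+a^{(1)}_{x\uparrow}+\chi_+'a^{(2)}_{x\uparrow}$.

Outside the strips, keep $\omega$ in $\Lambda_+$ and $\omega_+$ elsewhere. This defines $\tilde\omega_+$. Terms that couple the two copies through one fermion operator each have zero expectation.

Let $\mathcal C$ denote the sum of all the local costs above, charging $C\ell$ to each corner tile and to each tile of the $+$ cut that is not clean. Averaging over outcomes and $k$,

$$\mathbb E\,\mathcal C\le CL\ell^{-1/2}|A|+CL\sum_{b\in\partial A}\omega\big(1-y_b^{\lambda(b)}\big).\tag{13}$$

The energy of $\tilde\omega_\pm$ is at most $\mathbb E\langle H[\chi_\pm]\rangle'+\mathbb E\,\omega_\pm(H[\chi_\pm'])+C\,\mathbb E\,\mathcal C$. The weights are independent of the outcomes in $\omega_\pm$, so Eq. (4) applies to the second term. Apply Eq. (3) to $\chi_+$, $\chi_-$ and $\chi_0=(1-\chi_+^2-\chi_-^2)^{1/2}$.

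The entropies of the two outputs add up to at least the entropy of $\omega$ plus those of $\omega_\pm$ on $\Lambda\setminus(B_\pm\cup A^{**})$, minus $CL^2R^2|A|$. This follows from subadditivity and the triangle inequality, since the channels act only in $A^{**}$. By strong subadditivity, the entropy of $\omega_\pm$ on any union of boxes is at least the number of boxes times its mean entropy. Therefore

$$F_\Lambda(\tilde\omega_+)+F_\Lambda(\tilde\omega_-)\le F_\Lambda(\omega)+g_0|\Lambda|-\mathbb E\langle H[\chi_0]\rangle'+C\,\mathbb E\,\mathcal C+o(1)|A| .$$

Apply Lemma 2 to $\chi_0$, with $P$ the union of $\Lambda_+$ and the strips. Then $\bar\chi=\chi_+$ and $\Omega\supset A^*$, and $\int_P\chi_0^2V\le\alpha\ell^2$ per clean tile. With Eq. (9),

$$\mathbb E\langle H[\chi_0]\rangle'\ge cL\sqrt\kappa\sum_{b\in A}\omega(\beta_b)-C|A|-C\,\mathbb E\,\mathcal C .$$

Finally apply Eq. (12) to $\tilde\omega_\pm$. The boxes taken from $\omega_\pm$ outside $A^{**}$ contribute zero to its sum, and those in $A^{**}$ contribute $o(1)|A|$. Together with Eq. (13), this proves the lemma. ∎

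Lemma 3 treats a prescribed contour, but the actual interfaces fluctuate. Measuring the phase of every block would cost energy proportional to the volume. The next lemma locates the interfaces at a cost proportional to their length. Let $\mathcal L_s$ be the set of contours for which each component of $A^{**}$ has diameter at least $s$ blocks. Components are defined by touching.

**Lemma 4.** *For every state on $\Lambda$, with $o(1)$ independent of $s$,*

$$F_\Lambda(\omega)-g_0|\Lambda|\ge\omega\Big(\max_{\gamma\in\mathcal L_s}W_\gamma\Big)-2e^{-s}|\Lambda|/L^2-o(1)(\Delta_+^2+\Delta_-^2)|\Lambda| .$$

*Proof.* A component contains $k\ge s/5$ blocks of $A$, and there are at most $C^k$ such sets through a given block. The signs are determined by their values on $\partial A$, which has at most $24|A|$ blocks. So for a large absolute constant $C_3$,

$$\sum_{\gamma\in\mathcal L_s}e^{-C_3|A|}\le\exp\big(e^{-s}|\Lambda|/L^2\big).$$

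Any distribution on $\mathcal L_s$ thus has Shannon entropy at most $C_3\overline{|A|}+e^{-s}|\Lambda|/L^2$, where the bar denotes its mean.

The $W_\gamma$ are functions of the commuting variables $\xi$ consisting of the total spins of the boxes and tiles and the hole numbers of the tiles. Measure with Kraus operators $\pi_\gamma^{1/2}$, where

$$\pi_\gamma=e^{W_\gamma}\Big/\sum_{\gamma'\in\mathcal L_s}e^{W_{\gamma'}} .$$

Two entropy terms arise. First, $\sum_\gamma\pi_\gamma W_\gamma$ is at least $\max W_\gamma$ minus the Shannon entropy of $\pi$. Second, the entropy of $\omega$ is at most the mean entropy of the conditional states plus the Shannon entropy of the outcome. This holds because $\omega=\sum_\gamma\omega^{1/2}\pi_\gamma\omega^{1/2}$, and each term has the same spectrum as $\pi_\gamma^{1/2}\omega\pi_\gamma^{1/2}$. For $T\le1$ the two terms together cost at most $2C_3\overline{|A|}+2e^{-s}|\Lambda|/L^2$.

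It remains to bound the energy disturbance. A term $h_{ii'}$ changes a bounded number of components of $\xi$, each by at most 1. It therefore splits into a bounded number of pieces of norm at most $C$, one for each shift $\xi\to\xi'$. Such a shift changes $W_\gamma$ by at most

$$d_\gamma=C_\kappa\,\ell^2L^{-1}\,1[i\text{ lies within four blocks of }A]+o(1)(\Delta_+-\Delta_-)\le1 .$$

The measurement multiplies the corresponding matrix elements by $1-\mathcal K(\xi,\xi')$, where

$$\mathcal K(\xi,\xi')=\tfrac12\sum_\gamma\big(\pi_\gamma(\xi)^{1/2}-\pi_\gamma(\xi')^{1/2}\big)^2\le C\sum_\gamma\pi_\gamma(\xi)d_\gamma^2 .$$

The same bound holds with $\xi'$ on the right. By the Schwarz inequality, the expectation of $h_{ii'}$ changes by at most $C\sum_\gamma\omega(\pi_\gamma)d_\gamma^2$. Summing over terms gives $C_\kappa\ell^4\overline{|A|}+o(1)(\Delta_+^2+\Delta_-^2)|\Lambda|$.

Apply Lemma 3 to each conditional state. For large $L$, its term $L\ell^{-1/2}|A|$ absorbs both costs proportional to $|A|$. ∎

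*Proof of the theorem.* Choose $\kappa<1/5$, then $\ell$, then $L$, so that

$$C_2\ell^{-1/2}+24C_2\kappa\le\tfrac12c_1\sqrt\kappa,\qquad c_1\sqrt\kappa L\ge4 .$$

Let $\omega$ be block-periodic with $F(\omega)\le g_0$, so that Eq. (10) holds. The $y_b^\pm$ form a stationary random field. Call $b$ *bad* if $\beta_b=1$. Any other block has a unique sign for which $y_b^\pm>1-\kappa$. Touching blocks that are not bad have the same sign, since their neighborhoods share at least four of nine blocks.

An *island* is a component of the set of blocks within two blocks of a bad block. Its *hull* is the island with its enclosed regions filled in. The outer boundary of a finite island is connected[15] and contains no bad block, so it has a single sign.

Let $p_s$ be the probability that a given block is bad and belongs to an island of diameter at least $s$. Let $q_s$ be the probability that it lies in the hull of an island of diameter less than $s$. An island with diameter in $[s,2s)$ has at least $s/5$ bad blocks and a hull of area $O(s^2)$. By stationarity and Eq. (10),

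$$q_1=0,\qquad q_{2s}\le q_s+Csp_s,\qquad p_s\le\omega(\beta_b)=o(1).\tag{14}$$

Declare the outermost ring of $\Lambda$ bad, and let $A$ consist of the bad blocks in islands of diameter at least $s$. No such island lies in the hull of a smaller one. Give each maximal small hull the sign of its outer boundary, and give the other blocks outside $A^*$ their own signs. This defines a contour in $\mathcal L_s$. On it, the first two sums in $W_\gamma$ total at least $2|A|$. By Eq. (10), the mismatch

$$\sum_{i\in B_+}(1-f_i^+)+\sum_{i\in B_-}f_i^+$$

has mean at most $(q_s+o(1))|\Lambda|$.

First take $\omega$ to be a minimizer for $g(\frac12)$. By convexity, $F(\omega)\le g_0$. Suppose that $q_s\le\alpha/10$. Then $B_+$ and $B_-$ each cover a mean fraction at least $0.4$ of $\Lambda$. The last sum in $W_\gamma$ has mean at least $\frac14\alpha(\Delta_+-\Delta_-)|\Lambda|$. Lemma 4 gives

$$2p_s+\tfrac15\alpha L^2(\Delta_+-\Delta_-)\le2e^{-s}.\tag{15}$$

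By induction over $s=1,2,4,\dots$, Eqs. (14) and (15) give

$$q_s\le C\sum_k2^k\min\{o(1),e^{-2^k}\}=o(1).$$

The supposition therefore holds at every scale. Letting $s\to\infty$ in Eq. (15) shows that $\Delta_+=\Delta_-=0$. Hence $g_0$ is the minimum free energy, and both $\omega_+$ and $\omega_-$ are equilibrium states.

Now let $\omega$ be any block-periodic equilibrium state. With $\Delta_\pm=0$, Lemma 4 gives $p_s\le e^{-s}$ for all $s$. Almost surely all islands are finite and each block lies in finitely many hulls. The hulls cover a fraction $o(1)$ of the plane. The relabeling above shows that all blocks outside them have the same sign.

If $\omega$ is ergodic under block translations, this sign is deterministic, so $z(\omega)$ is $o(1)$ or $1-o(1)$. A translation invariant ergodic state is a finite average of translates of such a state. By Eq. (11), it has $N=o(1)$ or $N=\nu_j+o(1)$. Both cases occur in the ergodic decompositions of the translation averages of $\omega_\pm$, since $N(\omega_\pm)=\nu_jz_\pm+o(1)$.

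If $N=o(1)$, the hopping energy is $o(1)$. Since $E=o(1)$, the exchange energy per box is $-j+o(1)$. This is the statement (AF).

If $N=\nu_j+o(1)$, then $z=1-o(1)$ and the penalty is $o(1)$. The proof of Eq. (8) gives $1-|m_U|=o(1)$ on any fixed square $U$ of boxes. All but a fraction $o(1)$ of its sites then carry a spin parallel to $m_U$. Averaging over pairs with a given separation proves the claim on spin correlations.

For the holes, take $U$ of large side $\ell'$. Sample it, rotate $m_U$ to the up direction, and apply operation (ii) throughout $U$. This gives a spinless state with the same hole distribution and energy at most $C\ell'+o(1)$. Repeat it periodically and average over translations. The hole distribution in the given window changes by at most $C_\eta/\ell'$.

Let $n(p)$ be the momentum distribution of the new state, and let $Q$ now be the lattice Fermi projector at $\mu_j$. The excess energy per box over the Fermi sea is

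$$R^2\int|\hat t(p)-1+\mu_j|\,|n(p)-Q(p)|\,\frac{d^2p}{(2\pi)^2}\le C/\ell'+o(1).$$

So $R^2\int|n-Q|$ tends to zero in the $o(1)$ limit followed by $\ell'\to\infty$.

Let $u_k$ be the eigenvectors of $Q$ restricted to the window. As $R\to\infty$, the eigenvalues converge in $\ell^1$ to a sequence in $(0,1)$. The vectors $Qu_k$ and $(1-Q)u_k$ are mutually orthogonal. For $k\le k_0$ they are respectively filled and empty with probability tending to one, as in the Fermi sea. In both states, the expected number of holes in the other modes of the window tends to the sum of the remaining eigenvalues. This is small for large $k_0$. The two states on the window are therefore close in trace norm, which completes the statement (FM). ∎

The theorem separates the parts of the proposal in Ref. 2 that hold for Eq. (1) from those that do not. The AF–FM degeneracy is exact, and at fixed doping it needs no fine tuning, because the chemical potential locks to $\mu_c$. The Mermin–Wagner theorem still forbids magnetic long range order at $T>0$[16]. It does not protect a frustrated state, since the quantity that jumps is the doping, which is rotation invariant. The charge correlations of the metal are those of spinless fermions, with characteristic wavevector $2k_F^{SF}$. Here they arise from local spin polarization, so this wavevector alone is not evidence of spin-charge separation.

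For small $j$, write $\varepsilon(p)\approx t_*p^2/R^2$. The doping of the metal then becomes $\delta\approx\sqrt{BJ/(2\pi t_*)}$, the value obtained variationally in Ref. 3 with $t$ replaced by $t_*$. Large $R$ is used to make the spins seen by a hole nearly classical, in Eqs. (6) and (7). A proof for nearest neighbor hopping would need a replacement for Lemma 2, and gluing estimates that tolerate local spin defects.

In conclusion, I have shown that a single band, SU(2) invariant $t$-$J$ model on the square lattice, with bipartite hopping of large finite range, has a first order transition near half-filling for $0\le T\le\tau_0J$. Its competing magnetic tendencies are realized as two distinct equilibrium phases, and every translation invariant equilibrium state at intermediate doping is a mixture of them.
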